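# Hole motion in the Ising antiferromagnet: the high-dimensional limit with closed loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the ground-state energy of a hole in the $t$-$J_z$ model on a hypercubic lattice of large coordination number $z$, keeping all closed loops. The retraceable path value $-2\sqrt z\,t$ holds only down to $J_c=(\sqrt{2+\sqrt5}-2)\,t\,z^{-3/2}$, where a first-order transition to a ferromagnetic polaron occurs. At smaller $J$ the energy passes through an infinite sequence of plateaus, whose heights are determined exactly. The spectral weight of the new states is bounded from both sides. All of these results are proved.

## I. Introduction

A hole moving through a Néel state leaves a string of overturned spins behind it [1]. If only the paths that the hole retraces are kept [2], its spectrum is a ladder of string levels [3,4]. Starykh and Reiter [5] obtained the corresponding Green's function by the recursion method, as a ratio of Bessel functions valid for any ratio of hopping to exchange. For weak exchange its lowest pole tends to $-2\sqrt z\,t$. Later work refined this solution on the square lattice [6].

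The usual justification for dropping closed loops is the limit $z\to\infty$. There the retraceable paths give the exact Green's function, provided that $\sqrt z\,t$ and $zJ$ are held fixed [7,8]. Loops such as those of Trugman [9] then appear as corrections in powers of $1/z$ [10,11].

At fixed $z$ and $J\to0$, however, one expects a ferromagnetic bubble around the hole and an energy approaching Nagaoka's value $-zt$ [12]. This regime has been studied numerically in two dimensions [11,13]. The theory of Refs. [5,7,8] does not say where the string solution fails or what replaces it.

Here we answer both questions for large $z$ and for $J/t$ as small as any fixed power of $1/z$. We use the $t$-$J_z$ model itself, without the spin-wave approximation, and we omit no paths.

The answer is conveniently stated in the language of the recursion method. For an integer $r\ge0$, take a half-infinite chain with sites $n=0,1,2,\dots$, zero diagonal energies, and hopping $b_n$ between $n-1$ and $n$, where

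$$
b_n^2=n\quad(1\le n\le r+1),\qquad b_n^2=1\quad(n\ge r+2). \tag{1}
$$

Let $\lambda_r$ be the top of its spectrum. The case $r=0$ is the retraceable path chain, with $\lambda_0=2$. For $r\ge1$ the top is a bound state that decays as $g^n$. Matching this decay to the Hermite recurrence $He_{n+1}=\lambda He_n-nHe_{n-1}$ shows that $\lambda_r$ is the largest solution of

$$
He_{r+1}(\lambda)=(r+1)\,g\,He_r(\lambda),\qquad \lambda=g+1/g,\quad 0<g<1 . \tag{2}
$$

For $r=1$, $g^{-2}$ is the golden ratio and $\lambda_1=\sqrt{2+\sqrt5}\approx2.058$. The next values are $\lambda_2\approx2.481$ and $\lambda_3\approx2.945$. The sequence increases strictly and without bound.

In Section II we prove that the ground-state energy is $-(\lambda_r+o(1))\sqrt z\,t$ throughout the range $z^{-r-3/2}\ll J/t\ll z^{-r-1/2}$. Section III gives the exact passage from the string value to the first new plateau. Section IV treats the Green's function, and the relation to earlier work is discussed in the Conclusions.

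## II. The large-$z$ limit

Consider one hole on $\mathbb Z^d$, with $z=2d$, double occupancy excluded, and

$$
H=-t\sum_{\langle xy\rangle,\sigma}\big(c^+_{x\sigma}c_{y\sigma}+{\rm h.c.}\big)+J\sum_{\langle xy\rangle}\Big(S^z_xS^z_y+\tfrac14n_xn_y\Big). \tag{3}
$$

A parallel pair of neighboring spins costs $J/2$ and an antiparallel pair costs nothing. The Ising constant of Ref. [5] is $J_z=zJ/2$. We measure energies in units of $\sqrt z\,t$ and put

$$
j=\frac{J_z}{\sqrt z\,t}=\frac{\sqrt z\,J}{2t}.
$$

A configuration is a pair $(x,S)$. Here $x$ is the position of the hole, and the finite set $S$ consists of $x$ and all sites whose spin differs from the Néel pattern. A hop to a neighbor $y$ acts as

$$
(x,S)\to(y,S\cup\{y\})\ \text{ if } y\notin S,\qquad (x,S)\to(y,S\setminus\{x\})\ \text{ if } y\in S. \tag{4}
$$

These hops are the *edges* of a graph on the configurations. The word *bond* will always refer to the lattice. In Nagaoka's basis all hopping elements equal $-t$, so

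$$
h\equiv H/(\sqrt z\,t)=-T/\sqrt z+jW,
$$

where $T$ is the adjacency matrix of this graph and $zW$ counts the parallel pairs.

Let $o$ be the Néel configuration with the hole at the origin. We work at the total $S^z$ of $o$. In this sector the numbers of even and odd sites in $S$ differ by at most one. The bottom of the spectrum of $H$ in this sector is $E_0=\sqrt z\,t\,\mathcal E$.

Distances are $\ell^1$ distances, and $A^+$ denotes a set $A$ together with all its neighbors. We often use the fact that two distinct sites have at most two common neighbors.

The parallel pairs are the bonds leaving $S$, except for those that leave from $x$. The Loomis–Whitney inequality [14] states that $|S|^{d-1}$ is at most the product of the sizes of the $d$ coordinate projections of $S$. It implies that at least $z|S|^{1-1/d}$ bonds leave $S$. Hence

$$
|S|^{1-1/d}-1\le W\le|S| . \tag{5}
$$

If $|S|$ is bounded by a power of $z$, then $|S|^{1-1/d}=(1-o(1))|S|$. The problem is therefore to find how much kinetic energy can be gained with a given number of overturned spins. We define

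$$
\Lambda(M)=z^{-1/2}\,\big\|T\text{ restricted to the configurations with }|S|\le M\big\| .
$$

All other parameters are held fixed as $z\to\infty$, and $o(1)$ refers to this limit.

**A trial state.** Fix $r\ge0$ and $N>r+1$. Let

$$
F=\{y:\ |y|\le r,\ |y|\equiv r \bmod 2\},\qquad |F|=(1+o(1))\,z^r/r! .
$$

Starting from $o$, exchange the spin at each $y\in F\setminus\{0\}$ with the opposite spin at $y+(2N+1,0,\dots,0)$. Call the result $v$. It lies in our sector. All its spins within distance $r+1$ of the origin are parallel, and the compensating flips are at distance greater than $N$.

For $n\le N$, let $\Omega_n$ be the set of configurations reached from $v$ by $n$ hops along $n$ different axes. Each member of $\Omega_n$, $n<N$, has $z-2n$ successors in $\Omega_{n+1}$.

For $n\le r+1$ the order of the hops does not matter, so each member has $n$ predecessors. For $n>r+1$ the string records every hop after the $(r+1)$-th, so there is one predecessor. Thus $(z-2n+2)|\Omega_{n-1}|=b_n^2|\Omega_n|$, with $b_n$ given by Eq. (1). The normalized uniform superpositions $|n\rangle$ over $\Omega_n$ then satisfy, component by component,

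$$
T|n\rangle\ge b_{n+1}\sqrt{z-2n}\,|n+1\rangle+b_n\sqrt{z-2n+2}\,|n-1\rangle ,
$$

where terms outside $0\le n\le N$ are omitted.

Take the positive top eigenvector of this finite chain. For any $\delta>0$ we may choose $N$ so that, for large $z$, it gives a normalized vector $\Phi\ge0$ with

$$
T\Phi\ge(\lambda_r-\delta)\sqrt z\,\Phi \quad\text{componentwise}. \tag{6}
$$

It is supported on $|S|\le2|F|+N+1$, and $\Phi(v)$ is bounded below independently of $z$. By Eq. (5), if $j\to0$ and $jz^r$ stays bounded,

$$
\mathcal E\le-\lambda_r+2jz^r/r!+o(1). \tag{7}
$$

The rest of this Section shows that no state does better. We first need a property of small subsets of the lattice.

**Lemma.** *Let $n\ge1$ be an integer and $a\ge8n$. Take a finite collection of ordered pairs $(x,y)$ of neighboring sites whose first members lie in a set $P$ with $|P|<(a/4n)^n$. The collection can be divided into two parts. In the first, each $x$ is the first member of fewer than $a$ pairs. In the second, each $y$ is the second member of at most $n$ pairs.*

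*Proof.* If some $x$ is the first member of fewer than $a$ remaining pairs, move all of them to the first part. If some $y$ is the second member of at most $n$ remaining pairs, move all of them to the second part. Repeat as long as possible.

Suppose that some pairs are left. Every remaining $x$ then has at least $a$ partners, and every remaining $y$ has at least $n+1$. Starting from a remaining $x_0$, build walks $x_0,y_1,x_1,\dots,y_n,x_n$ along these pairs as follows.

- The step $e_i=y_i-x_{i-1}$ is taken along an axis not used before. There are at least $a-4n\ge a/2$ choices.
- The step from $y_i$ to $x_i$ is chosen by a fixed rule to differ from $-e_1,\dots,-e_i$. This is possible because $i<n+1$.

No $e_i$ is ever cancelled, so $x_n-x_0$ has a positive component along each $e_i$. Since $|x_n-x_0|\le2n$, at most $(2n)^n$ of these walks end at a given site. There are at least $(a/2)^n$ walks, so $|P|\ge(a/4n)^n$, a contradiction. ∎

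Put $m=r+4$ and $K=3m+1$, and fix a small $\theta>0$. Let $\mathcal D_\theta(A)$ be the set of sites with at least $\theta z$ neighbors in $A$. For large $z$ the Lemma has three consequences.

(a) *A graph of bonds with at most $z^m$ sites and maximal degree $\Delta$ has adjacency norm at most $z^{1/3}+2\sqrt{K\Delta}$. It has at most $K+z^{1/3}$ bonds per site.*

To see this, apply the Lemma with $a=z^{1/3}$ and $n=K$, taking the even sites as first members. Apply it again to the first part, taking the odd sites as first members. What is left has degrees below $z^{1/3}$. The other bonds are assigned to their ends, at most $K$ to a site. They form a matrix $Q+Q^{\rm T}$, where $Q$ has row sums at most $K$ and column sums at most $\Delta$, so $\|Q\|\le\sqrt{K\Delta}$.

(b) *If $|A|\le z^{m-1}$, then $|\mathcal D_\theta(A)|\le2K|A|/(\theta z)$.*

Indeed, apply the Lemma with $a=\theta z/2$ and $n=K$ to the pairs from $\mathcal D_\theta(A)$ to $A$. It gives $\theta z|\mathcal D_\theta(A)|\le\frac12\theta z|\mathcal D_\theta(A)|+K|A|$.

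(c) *Every $B$ with $|B|\le z^m/2$ lies in a set $\bar B$ with $|\bar B|\le2|B|$ and $\mathcal D_\theta(\bar B)\subset\bar B$.*

To obtain $\bar B$, add one at a time any site with at least $\theta z$ neighbors in the current set. If $|B|$ sites were added, we would have $2|B|$ sites carrying at least $\theta z|B|$ bonds, contrary to (a).

**Bounding a family of edges.** We use two methods. The first is the Schur test. Orient each edge $\xi\to\eta$, give it a weight $w>0$, and use

$$
2\psi(\xi)\psi(\eta)\le\frac{w}{\sqrt z}\psi(\xi)^2+\frac{\sqrt z}{w}\psi(\eta)^2 .
$$

The adjacency norm of the family, divided by $\sqrt z$, is then at most the supremum over configurations of the *load*

$$
\frac1z\sum_{\rm outgoing}w+\sum_{\rm incoming}\frac1w . \tag{8}
$$

The second method disposes of sparse families. By Eq. (4), every edge joins some $(x,S)$, its *lower end*, to some $(y,S\cup\{y\})$, its *upper end*. The edges with a given $S$ form a graph $\Gamma_S$, which is a copy of the graph of bonds from $S$ to its complement. Each configuration belongs to at most two such graphs.

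We call a family *thin* in either of two cases:

- the bonds along which the hole moves form a graph with at most $z^m$ sites and degrees at most $3\theta z$;
- the part of the family in each $\Gamma_S$ has at most $z^m$ vertices and degrees at most $3\theta z$.

A thin family has norm at most $(O(\sqrt\theta)+o(1))\sqrt z$, with a constant depending only on $r$. In the second case this follows directly from (a). In the first, apply (a) to $\phi(x)=(\sum_S\psi(x,S)^2)^{1/2}$ and use the Cauchy–Schwarz inequality on each bond.

**Freezing the background.** The set $S$ changes at every hop, whereas (b) and (c) concern fixed sets. We get around this by taking a random sample $R\subset S$, in which each site is kept independently with probability $\theta$. Let $\pi(R|S)$ be its distribution.

For a normalized, finitely supported $\psi\ge0$ on $|S|\le M$, put $\psi_R(x,S)=\sqrt{\pi(R|S)}\,\psi(x,S)$. Since $\pi(R|S\cup\{y\})=(1-\theta)\pi(R|S)$ for $R\subset S$ and $y\notin S$,

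$$
\sum_R\|\psi_R\|^2=1,\qquad\sum_R\langle\psi_R|T|\psi_R\rangle=\sqrt{1-\theta}\,\langle\psi|T|\psi\rangle .
$$

Suppose that for each $R$ some of the configurations with $|S|\le M$ are declared *good*. Suppose also that each configuration is good for its own sample with probability at least $1-\beta$. Removing the bad components changes the second sum by at most $2z\sqrt\beta$, because $\|T\|\le z$. If $T_R$ denotes $T$ restricted to the good configurations, then

$$
\sqrt{1-\theta}\,\Lambda(M)\le\sup_{|R|\le M}\|T_R\|/\sqrt z+2\sqrt{z\beta}. \tag{9}
$$

**The bound on the kinetic energy.** Take $M=\varepsilon z^{r+1}$. In a configuration $(x,S)$, call a neighbor $y$ of $x$ *shared* if $y\in S$ or if $y$ has a neighbor in $S$ other than $x$. Call the configuration *crowded* if $x$ has at least $\theta z$ shared neighbors. Define

$$
A=\mathcal D_{\theta^2/4}(R^+),
$$

and declare $(x,S)$ good if it is not crowded or if $x\in A$.

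One site of $S\setminus\{x\}$ can make at most two neighbors of $x$ shared. A crowded configuration therefore has at least $\theta z/2$ distinct sites of $S$, each equal or adjacent to a different neighbor of $x$. If $\theta^2z/4$ of them fall in $R$, then $x\in A$. Chernoff's bound gives $\beta\le e^{-\theta^2z/16}$, so the last term of Eq. (9) is $o(1)$.

Now fix $R$. Let $B_{r+1}$ be the set obtained from $A^+$ by (c), and put $B_{n-1}=\mathcal D_\theta(B_n)$ for $n=r+1,\dots,0$. These sets are nested, since $B_r\subset B_{r+1}$ and $\mathcal D_\theta$ is monotone. By (b) and (c),

$$
|A|\le16KM/\theta^2,\qquad |B_{n-1}|\le64K\theta^{-2}(2K/\theta)^{r+2-n}\,\varepsilon z^n\quad(0\le n\le r+2).
$$

We choose $\varepsilon$, depending only on $\theta$ and $r$, so small that

$$
B_{-1}=\emptyset,\qquad|B_{n-1}|<(\theta z/4n)^n\quad(1\le n\le r+1). \tag{10}
$$

A site of $B_n\setminus B_{n-1}$ is said to have *level* $n$. It has fewer than $\theta z$ neighbors in $B_n$. A site outside $B_{r+1}$ has fewer than $\theta z$ neighbors in $B_{r+1}$.

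The weights come from the chain (1). For $r\ge1$, let $\chi_n>0$ be its top eigenvector and put $w_n=b_n\chi_n/\chi_{n-1}$. The eigenvalue equation reads

$$
w_1=\lambda_r,\qquad w_{n+1}+n/w_n=\lambda_r\quad(1\le n\le r+1),\qquad w_{r+2}=g, \tag{11}
$$

with $g+1/g=\lambda_r$. Induction on $n$ shows that $w_1>w_2>\dots>w_{r+2}$. For $r=0$ we take $w_1=w_2=g=1$, which satisfies Eq. (11) with the first equality replaced by $w_1\le\lambda_0$.

The edges between good configurations are of two kinds.

*1. Both hole positions lie in $B_{r+1}$.* The edges along bonds between equal levels form a thin family. For each $n=1,\dots,r+1$, consider the pairs $(x,y)$ with $x\in B_{n-1}$ and $y$ of level $n$. By Eq. (10) the Lemma applies with $a=\theta z$.

The first part gives a thin family, because $y$ also has fewer than $\theta z$ neighbors in $B_{n-1}$. The edges along bonds of the second part are oriented from $x$ to $y$ and given weight $w_n$. A configuration with the hole at level $n$ receives at most $n$ of them.

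*2. At least one hole position lies outside $B_{r+1}$.* Since $A^+\subset B_{r+1}$, neither position is in $A$. Hence neither end is crowded. Let the lower end be $(x,S)$ and the upper end $(y,S\cup\{y\})$.

If $y\notin B_{r+1}$ and $y$ is not shared in $(x,S)$, orient the edge upward and give it weight $g$. Then $x$ is the only neighbor of $y$ in $S$, so a configuration receives at most one such edge.

The other edges of this kind form a thin family. A lower end has fewer than $\theta z$ of them with $y$ shared. It has fewer than $\theta z$ with $y\in B_{r+1}$, since in that case $x\notin B_{r+1}$. An upper end is not crowded, so it has fewer than $\theta z$ edges in $\Gamma_S$.

We can now add up the loads (8). With the hole at level $n$, there are at most $z$ outgoing edges, each of weight at most $w_{n+1}$. The load is at most $w_{n+1}+n/w_n=\lambda_r$ for $n\ge1$, and at most $w_1\le\lambda_r$ for $n=0$. With the hole outside $B_{r+1}$ it is at most $g+1/g=\lambda_r$.

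There are $r+3$ thin families, so $\|T_R\|/\sqrt z\le\lambda_r+O(\sqrt\theta)+o(1)$ uniformly in $R$. Since $\theta$ is arbitrary, Eq. (9) shows that for every $r\ge0$ and $\delta>0$ there is an $\varepsilon>0$ such that

$$
\Lambda(\varepsilon z^{r+1})\le\lambda_r+\delta\qquad\text{for all large }z. \tag{12}
$$

**The energy.** Let $L=\lceil\sqrt z\,\rceil$. Restrict a vector to each of the windows $i\le|S|<i+L$, $i\in\mathbb Z$, and sum over $i$. Each configuration is counted $L$ times and each edge $L-1$ times. With Eq. (5) this gives

$$
\mathcal E\ge\inf_{M\ge1}\Big[-\frac L{L-1}\Lambda(M+L)+j\big(M^{1-1/d}-1\big)\Big]. \tag{13}
$$

Let $jz^r\to0$ and $jz^{r+1}\to\infty$. There are three ranges of $M$.

- If $M+L\le\varepsilon z^{r+1}$, the bracket is at least $-\lambda_r-\delta-o(1)$, by Eq. (12).
- For larger $M$ up to $z^{r+3}$, $\Lambda(M+L)$ is bounded, by Eq. (12) with $r+3$ in place of $r$. The second term tends to infinity uniformly.
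- For $M>z^{r+3}$ the second term exceeds $z^2$, while $\Lambda\le\sqrt z$.

Together with Eq. (7) this proves our main result. **For every fixed $r\ge0$,**

$$
\boxed{\ \frac{E_0}{\sqrt z\,t}\to-\lambda_r\qquad\text{when}\qquad z^{-r-3/2}\ll\frac Jt\ll z^{-r-1/2}.\ } \tag{14}
$$

Here $\ll$ means only that the ratio tends to zero. The case $r=0$ agrees with the weak-exchange limit of Ref. [5]. On every other plateau, closed loops change the energy at leading order.

## III. The $J\sim t\,z^{-3/2}$ limit

Let now $jz\to\kappa$ with $0<\kappa<\infty$. Equation (7), used with $r=0$ and $r=1$, gives

$$
\mathcal E\le\min(-2,\,-\lambda_1+2\kappa)+o(1). \tag{15}
$$

The second trial state overturns $2z$ spins. To show that Eq. (15) is exact, we must rule out states that overturn fewer, including superpositions of different spin patterns.

Fix $0<p\le1$ and take $M=2pz$. Each sublattice then contains at most $pz+1$ sites of $S$. Let $u\ge1$ be the smallest number with $u^2\ge p(u+1)$. In this Section we put $g=u^{-1/2}$ and $\mu(p)=g+1/g$. The condition on $u$ is equivalent to

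$$
1/\mu+(1+p)g\le\mu . \tag{16}
$$

We shall prove that $\Lambda(2pz)\le\mu(p)+o(1)$.

We use Eq. (9) with $\theta<1/20$, and with $m$ and $K$ as for $r=1$. The sites of $\mathcal C=\mathcal D_{\theta^4/2}(R)$ will be called *centers*. By (b) there are at most $8K/\theta^4$ of them.

Declare $(x,S)$ good if every site with at least $\theta^3z$ neighbors in $S$ is a center. Chernoff's bound and a union bound give $\beta\le2z^2e^{-\theta^4z/8}$. Let $Y$ consist of the centers and the sites adjacent to two or more centers. Its size is bounded independently of $z$.

Consider first the edges for which one hole position is a center. Those with both positions in $Y$ form a thin family. Each of the others joins a center to a site adjacent to no other center. We orient it away from the center and give it weight $\mu$.

For the remaining edges we work in one $\Gamma_S$ at a time. For $x\in S$, let $U(x)$ be the set of sites of $S$ at distance two from $x$ that have no common neighbor with $x$ in $\mathcal C$. We claim that

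$$
|U(x)\cap U(\tilde x)|\le2\theta^3z\qquad(x\ne\tilde x).
$$

The intersection is empty unless $|x-\tilde x|$ is 2 or 4. If the distance is 4, a site of the intersection is the midpoint of a shortest path from $x$ to $\tilde x$, and there are at most six such sites.

If the distance is 2, let $x'$ be in the intersection. The coordinatewise median of $x,\tilde x,x'$ is adjacent to all three. It is therefore one of at most two common neighbors of $x$ and $\tilde x$. It is not a center, since $x'\in U(x)$, so it has fewer than $\theta^3z$ neighbors in $S$. This proves the claim.

It follows that fewer than $\nu=\lceil4/\theta\rceil$ sites have $|U(x)|\ge\theta z$. Otherwise we would have

$$
|S|\ge\nu\theta z-\nu^2\theta^3z\ge4z-25\theta z>2z .
$$

Let $X$ be the union of these sites with $Y$. Its size is also bounded independently of $z$.

Now take an edge from $(x,S)$ up to $(y,S\cup\{y\})$, with $x,y\notin\mathcal C$. We set it aside if any of the following holds:

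1. $y$ is adjacent to a center;
2. $y$ has a neighbor in $X$ other than $x$;
3. $x\notin X$ and $y$ has a neighbor in $U(x)$.

A lower end has at most $2|\mathcal C|+2|X|+2\theta z$ such edges. An upper end has fewer than $\theta^3z$. These edges therefore form a thin family.

All other edges are oriented upward, with weights chosen as follows.

- If $x\in X$, rule 2 has removed every other edge into the same upper end. We give the edge weight $g$.
- If $x\notin X$ and $x$ is the only neighbor of $y$ in $S$, we again give it weight $g$.
- Otherwise $x\notin X$ and $y$ has another neighbor $x'\in S$. We give the edge weight $2g$.

In the last case rules 2 and 3 show that $x'\notin X$ and that $x$ and $x'$ have a common neighbor $c\in\mathcal C$. Since $x\notin Y$, this $c$ is the only center adjacent to $x$. The sites $x,y,x',c$ form a plaquette, so $x'=c+y-x$.

Thus $y$ has exactly two neighbors in $S$, and its incoming load is at most $2/(2g)=1/g$. Moreover, different $y$ give different $x'$ on the sublattice of $x$. A lower end therefore has at most $pz+1$ edges of weight $2g$. It has none unless $x$ is adjacent to exactly one center.

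The loads (8) are now easily bounded.

- With the hole at a center, the load is at most $\mu$.
- With the hole at $x\notin Y$ adjacent to a center, rule 1 leaves only the incoming edge from that center. The load is at most $1/\mu+(1+p)g+1/z\le\mu+1/z$, by Eq. (16).
- In all other cases the load is at most $g+1/g=\mu$.

Letting $z\to\infty$ and then $\theta\to0$ in Eq. (9), we obtain $\Lambda(2pz)\le\mu(p)+o(1)$.

It remains to compare $\mu(p)$ with a straight line. For $p\le1/2$ we have $\mu=2$. For $p>1/2$ put $q=1/g$. Then $p=q^4/(q^2+1)$ and

$$
\frac{\mu-2}{p}=\frac{(q-1)^2(q^2+1)}{q^5}.
$$

Here $1<q<1.28$, so the logarithmic derivative $2/(q-1)+2q/(q^2+1)-5/q$ is positive. The ratio is largest at $p=1$, where $\mu=\lambda_1$. Hence

$$
\Lambda(2pz)\le2+p(\lambda_1-2)+o(1). \tag{17}
$$

This holds uniformly in $0<p\le1$, because $\Lambda$ is monotone and a finite grid of values of $p$ suffices.

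We insert this bound in Eq. (13). For $M+L=2pz\le2z$ the bracket is at least $-2-p(\lambda_1-2)+2\kappa p-o(1)$. This is linear in $p$, so its minimum is at an endpoint. For $2z<M+L\le\varepsilon z^2$, Eq. (12) gives at least $-\lambda_1-\delta+2\kappa-o(1)$. Larger $M$ are excluded as in Section II. Thus Eq. (15) is an equality:

$$
\boxed{\ \frac{E_0}{\sqrt z\,t}\to\min\Big(-2,\ -\sqrt{2+\sqrt5}+2\kappa\Big)\qquad\text{when}\qquad\frac{z^{3/2}J}{t}\to2\kappa.\ } \tag{18}
$$

The two branches cross at

$$
J_c=\Big(\sqrt{2+\sqrt5}-2\Big)\,t\,z^{-3/2}\approx0.0582\,t\,z^{-3/2}. \tag{19}
$$

The transition is of first order. To see this, take normalized states whose energy is $\mathcal E+o(1)$ at a given $\kappa$, and use them as trial states at nearby values on either side. Away from the crossing, this shows that $\langle W\rangle/z$ tends to the slope of Eq. (18). The mean number of parallel pairs is therefore $o(z^2)$ above the transition and $(2+o(1))z^2$ below it.

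## IV. The Green's function

We finally determine how the new states appear in $G(\omega)=\langle o|(\omega-h)^{-1}|o\rangle$. Let $\rho(\lambda)$ be its total spectral weight at $\omega\le-\lambda$. Suppose that $J$ lies on the plateau $r\ge1$ of Eq. (14), and fix

$$
1\le s\le r,\qquad\lambda_{s-1}<\lambda<\lambda_s .
$$

The retraceable path solution has no weight at these energies.

For an upper bound, choose $\lambda'$ between $\lambda_{s-1}$ and $\lambda$. By Eq. (12) there is an $\varepsilon>0$ such that $\Lambda(M)\le\lambda'$ for $M=\lfloor\varepsilon z^s\rfloor$. Since $jM\to0$, the restriction of $h$ to $|S|\le M$ has its spectrum in $[-\lambda',\lambda'+1]$. The first $n=M-1$ steps of the recursion from $o$ do not leave this subspace. Therefore

$$
\rho(\lambda)(\lambda+\lambda'+1)^{2n}\le\big\|(h-\lambda'-1)^n|o\rangle\big\|^2\le(2\lambda'+1)^{2n},
$$

and $\rho(\lambda)$ is exponentially small in $z^s$.

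For a lower bound, take $v$ and $\Phi$ from Section II with $s$ in place of $r$. Since $jz^s\to0$, Eq. (6) gives $-h\Phi\ge\lambda''\Phi$ componentwise, for some fixed $\lambda''>\lambda$. The matrix $e^{-\tau h}$ has nonnegative elements, so $e^{-\tau h}\Phi\ge e^{\tau\lambda''}\Phi$ for $\tau\ge0$.

Next we connect $o$ to $v$. Wilson's theorem [15] states that on a finite 2-connected bipartite graph other than a cycle, closed walks of the hole generate all even permutations of the occupied sites. Each spin exchange in the definition of $v$ takes place in a box of bounded size, of dimension between 2 and $s+2$, that contains the origin. The exchange can be made an even permutation by also exchanging two equal spins. It is therefore achieved in a bounded number of hops.

Thus a path of $l=O(z^s)$ hops leads from $o$ to $v$. Along it $jW\le j(l+1)\le1$. Keeping only this path in the expansion of $e^{-h}$ in powers of $T$ gives $\langle o|e^{-h}|v\rangle\ge e^{-1}z^{-l/2}/l!$. Consequently

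$$
e^{\tau\lambda''-C_1z^s\ln z}\le\langle o|e^{-(\tau+1)h}|\Phi\rangle\le e^{(\tau+1)\lambda}+\sqrt{\rho(\lambda)}\;e^{(\tau+1)(\lambda_r+1)} .
$$

The second inequality follows by splitting the spectrum at $-\lambda$ and using $h\ge-\lambda_r-1$, from Eq. (14). Choose $\tau=C_2z^s\ln z$, with $C_2$ so large that the left side is at least twice $e^{(\tau+1)\lambda}$. Combining the two bounds, we find

$$
\boxed{\ e^{-Cz^s\ln z}\le\rho(\lambda)\le e^{-cz^s}\qquad(\lambda_{s-1}<\lambda<\lambda_s)\ } \tag{20}
$$

for large $z$, with positive constants $c$ and $C$ independent of $z$.

The Green's function thus has a tail that reaches the energy (14) and falls off in steps at the thresholds $-\lambda_s$. In particular, any pole at the bottom of the spectrum has residue at most $e^{-cz^r}$. The residue found in Ref. [5] is $j$.

## V. Conclusions

We have found the leading large-$z$ energy of a hole in the Ising antiferromagnet with all closed loops included. The retraceable path energy is correct above the coupling (19) and incorrect below it. Below this coupling the energy is attained by ferromagnetic balls of radius $2,3,4,\dots$ with strings attached, and it passes through the values (14).

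There is no conflict with Refs. [5,7,8], which are exact as $z\to\infty$ at fixed $j$. Our results show that this limit is not uniform in $j$ and locate exactly where it fails. By Eq. (20), the states responsible carry less spectral weight than any power of $1/z$, although they shift the threshold at leading order.

The picture of a ferromagnetic bubble with retraceable paths attached to its surface is due to White and Affleck [13], who proposed it heuristically for the square lattice. Our trial states are its high-dimensional form. The new element is the matching lower bound over all states, which fixes the radii, the energies and the transition. Band tails caused by ferromagnetic clusters were found at $z=\infty$ for prescribed random or canted backgrounds [7,16]. For the Néel background those calculations give no tail.

The closest mathematical result is that of Bollobás, Lee and Letzter [17]. They showed that a Hamming ball of fixed radius has the largest eigenvalue among subgraphs of a large hypercube with the same number of vertices. The coefficients $b_n^2=n$ and the separation of sites by their degree occur in their work. Their particle is confined to a fixed set, whereas the hole rearranges its background and can leave the ball. The sampling argument leading to Eq. (9) is what deals with this difference.

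Some questions remain open. The later steps of the staircase are located at $J/t$ of order $z^{-r-1/2}$, but for $r\ge2$ we have not found their shape. We have not included the transverse exchange. The transition (19) is sharp in the limit $z\to\infty$, and we make no claim that it is sharp on the square lattice.
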